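\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{conv}{Convention}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conn}{\mathbf{Conn}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\TEq}{2\text{-}\mathbf{Eq}}
\newcommand{\ol}{\overline}

\begin{document}

\title[A short proof of the commutator conditions]{A short proof of the commutator conditions for central extensions in Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duvieusart and Gran characterized the central extensions of pairs of equivalence relations in an exact Mal'tsev category with coequalizers by the vanishing of a commutator. We prove their theorem, in the same generality, by a short computation in the lattice of equivalence relations on the kernel pair. The same computation gives their characterization of double central extensions.
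\end{abstract}

\maketitle

\section*{Introduction}

In the theory of Janelidze and Kelly \cite{JK94}, a notion of centrality is attached to a reflection. An extension is \emph{trivial} if it is the pullback of its own reflection, \emph{central} if it becomes trivial when pulled back along a suitable extension, and \emph{normal} if pulling it back along itself is enough. For the abelianization of groups, the central extensions are the surjections $f\colon X\to Y$ with $[Ker(f),X]=\{1\}$. This description was extended to Mal'tsev varieties in \cite{JK00} by means of Smith's commutator \cite{S76}; see also \cite{G04}. Everaert and Gran \cite{EG06} found a similar one for the reflection of reflexive graphs into groupoids in a Mal'tsev variety, which includes the reflection of precrossed modules into crossed modules.

Duvieusart and Gran \cite{DG} unified these results. In an exact Mal'tsev category with coequalizers they consider objects $X$ equipped with two equivalence relations $R$ and $S$, and the reflection that divides $X$ by the commutator $[R,S]$. Their main theorem concerns the extensions $f$ of such triples whose kernel pair $Eq[f]$ lies below $R\wedge S$. It states that centrality and normality of $f$ are both equivalent to
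\begin{equation}\label{cc}
[Eq[f],R\vee S]=\Delta_X .
\end{equation}

The hard part is to deduce normality from \eqref{cc}. In \cite[Lemma 3]{DG} this is done by constructing an extension inside the reflective subcategory of which the projection $\pi_1\colon Eq[f]\to X$ is a pullback. The construction takes the quotients of three centralizing relations, compares them by the Barr--Kock theorem, and uses the closure of internal groupoids under quotients. Admissibility of the Galois structure then gives the conclusion. That central extensions are normal is obtained separately, from a general theorem of Everaert \cite{E14}. We know of no other proof in this generality. The later paper \cite{CDGM} applies the theorem, and the recent work of Gran, Gray and Volpe on nilpotent reflections \cite{GGV} again proceeds through a quotient of the kernel pair and the Barr--Kock theorem.

In this note we show that no auxiliary extension has to be constructed. Let $\ol R$ and $\ol S$ be the relations induced on the object $Eq[f]$. Normality means that $[\ol R,\ol S]$ meets $Eq[\pi_1]$ trivially. The centralizing relation $C$ of $Eq[f]$ and $R$ meets $Eq[\pi_1]$ trivially by definition, so it suffices to prove that
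\[
[\ol R,\ol S]\leq C .
\]
This takes a few lines (Lemma \ref{key}), and the theorem follows (Theorem \ref{main}). Neither groupoids nor admissibility are needed, and the coincidence of central and normal extensions comes out of the proof. We rely only on the basic rules for the commutator, the description of regular pushouts, and descent in an exact category, all of which are also used in \cite{DG}. Lemma \ref{key}, applied to a different triple of relations, also settles the case of double extensions (Theorem \ref{double}). It thereby replaces the separate argument with connectors and triple extensions in \cite[Proposition 3]{DG}.

Several ingredients come from earlier work. Regarding $C$ as a congruence on a congruence, and computing with it and the kernels of the two projections, is a classical technique of commutator theory \cite{S76,FM}. The triviality criterion of Lemma \ref{trivial} is the usual one from \cite{JK94}. A commutator is also expanded along a join in \cite{GGV}, there for subobjects of the auxiliary quotient. Finally, our proofs that the commutator conditions are \emph{necessary} are shortened forms of those in \cite{DG}. The contribution of this note is the proof that they are sufficient.

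\section{Preliminaries}\label{preliminaries}

\begin{conv}
Throughout, $\C$ is an exact Mal'tsev category \cite{CLP91} with coequalizers.
\end{conv}

The equivalence relations on an object $X$ form a lattice, with least element $\Delta=\Delta_X$ and greatest element $\nabla_X$. If $f$ is a regular epimorphism, the direct image $f(-)$ of equivalence relations is left adjoint to the inverse image $f^{-1}(-)$, so it preserves joins, and $f(f^{-1}(T))=T$. Elements are always generalized elements, and are only used to reason about finite limits.

We need two standard facts about regular epimorphisms. A commutative square of regular epimorphisms
\[
\begin{tikzcd}
X \ar[r,"g"] \ar[d,"f"'] & Z \ar[d,"h"] \\
Y \ar[r,"j"'] & W
\end{tikzcd}
\]
is a \emph{regular pushout} if $\langle f,g\rangle\colon X\to Y\times_W Z$ is a regular epimorphism. We write $\C\downarrow Y$ for the full subcategory of $\C/Y$ on the regular epimorphisms.
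\begin{enumerate}
\item[(P)] Such a square is a regular pushout if and only if $g(Eq[f])=Eq[h]$ (\cite[Theorem 5.7]{CKP93}; see also \cite{EGoV12}). Consequently, it is a pullback if and only if $g(Eq[f])=Eq[h]$ and $Eq[f]\wedge Eq[g]=\Delta$.
\item[(D)] For a regular epimorphism $f\colon X\to Y$, the pullback functor $\C\downarrow Y\to\C\downarrow X$ is monadic (see \cite{JK94}).
\end{enumerate}

Two equivalence relations $K$ and $R$ on $X$ \emph{centralize each other} if there is a double equivalence relation $C$ on them whose four squares of projections are pullbacks \cite{P95,BG}. We use only the following part of this definition: $C$ is an equivalence relation on the object $K$ such that
\begin{enumerate}[label=(Z\arabic*)]
\item if $(a,b)\,C\,(c,d)$, then $a\,R\,c$ and $b\,R\,d$;
\item if $(a,b)\in K$ and $a\,R\,c$, there is exactly one $d$ with $(c,d)\in K$ and $(a,b)\,C\,(c,d)$.
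\end{enumerate}
The \emph{commutator} $[R,S]$ is the least equivalence relation modulo which $R$ and $S$ centralize each other. In particular, a relation $C$ as above exists when $[K,R]=\Delta$. Pedicchio \cite{P95,P96} established the following rules:
\begin{enumerate}[label=(C\arabic*)]
\item the commutator is symmetric and monotone, and $[R,S]\leq R\wedge S$;
\item $[R\vee T,S]=[R,S]\vee[T,S]$;
\item $f([R,S])=[f(R),f(S)]$ for every regular epimorphism $f$.
\end{enumerate}

We now describe the Galois structure of \cite{DG}. An object of $\TEq(\C)$ is a triple $\X=(X,R,S)$, with $R$ and $S$ equivalence relations on $X$. Its arrows are the arrows of $\C$ that preserve both relations. Pullbacks are formed in $\C$, with the relations defined componentwise. The triples with $[R,S]=\Delta$ form a full reflective subcategory $\Conn(\C)$ \cite{P95,BG}. The reflector is
\[
I(X,R,S)=\bigl(X/[R,S],\,q(R),\,q(S)\bigr),
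\]
and the unit is the quotient $q\colon X\to X/[R,S]$.

\begin{defn}
An arrow $f\colon(X,R,S)\to(X',R',S')$ is a \emph{fibration} if it is a regular epimorphism in $\C$ with $R=f^{-1}(R')$ and $S=f^{-1}(S')$. Equivalently, it is a regular epimorphism in $\C$ with $f(R)=R'$, $f(S)=S'$ and $Eq[f]\leq R\wedge S$.
\end{defn}

The class $\F$ of fibrations is stable under pullback, and it contains the units by (C1). If $u$ and $v$ are composable arrows of $\TEq(\C)$ that are regular epimorphisms in $\C$, and two of $u$, $v$, $vu$ are fibrations, then so is the third, because $u^{-1}(-)$ is injective. In particular $I$ preserves fibrations, and $\Gamma_\F=(\TEq(\C),\Conn(\C),I,\F)$ is a Galois structure.

A fibration $f\colon\X\to\X'$ is \emph{monadic} if pulling back along $f$ is a monadic functor between the full subcategories of fibrations in the slices over $\X'$ and $\X$. It is \emph{$\Gamma_\F$-trivial} if
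\begin{equation}\label{unit}
\begin{tikzcd}
\X \ar[r,"f"] \ar[d,"q"'] & \X' \ar[d,"q'"] \\
I\X \ar[r,"If"'] & I\X'
\end{tikzcd}
\end{equation}
is a pullback. It is \emph{$\Gamma_\F$-central} if its pullback along some monadic fibration is trivial, and \emph{$\Gamma_\F$-normal} if it is monadic and its pullback along itself is trivial.

\begin{lemma}\label{trivial}
Every fibration $f\colon(X,R,S)\to(X',R',S')$ is monadic. It is $\Gamma_\F$-trivial if and only if $Eq[f]\wedge[R,S]=\Delta$.
\end{lemma}

\begin{proof}
The relations on the domain of a fibration are the inverse images of those on its codomain. Forgetting them is therefore an isomorphism from the category of fibrations over $\X'$ to $\C\downarrow X'$, and likewise over $\X$. These isomorphisms commute with pulling back along $f$, so $f$ is monadic by (D). For the same reason, the square of fibrations \eqref{unit} is a pullback if and only if it is one in $\C$. Since $f([R,S])=[R',S']$ by (C3), the second assertion follows from (P).
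\end{proof}

\section{The characterization of central extensions}

Let $K$ be an equivalence relation on $X$, with projections $\pi_1,\pi_2\colon K\to X$. Each equivalence relation $R$ on $X$ induces an equivalence relation
\[
\ol R=\pi_1^{-1}(R)\wedge\pi_2^{-1}(R)
\]
on the object $K$. Thus, if $f$ has domain $(X,R,S)$ and $K=Eq[f]$, the kernel pair of $f$ in $\TEq(\C)$ is $(K,\ol R,\ol S)$.

\begin{lemma}\label{key}
Let $K$, $R$, $S$ be equivalence relations on $X$ such that $[K,R]=\Delta=[K\wedge R,S]$. Then
\[
Eq[\pi_1]\wedge[\ol R,\ol S]=\Delta_K .
\]
\end{lemma}

\begin{proof}
Let $C$ be the centralizing relation of $K$ and $R$, and put $M=Eq[\pi_1]\wedge\ol R$. Thus $(a,b)\,M\,(c,d)$ means that $a=c$ and $b\,R\,d$. In that case also $b\,K\,d$, so $\pi_2(M)\leq K\wedge R$. As $\pi_2$ is a split epimorphism, (C3) gives
\[
\pi_2([M,\ol S])\leq[K\wedge R,S]=\Delta .
\]
Hence $[M,\ol S]\leq M\wedge Eq[\pi_2]\leq Eq[\pi_1]\wedge Eq[\pi_2]=\Delta$.

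If $(a,b)\,\ol R\,(c,d)$, then (Z2) provides $e$ with $(a,b)\,C\,(c,e)$. By (Z1) we have $e\,R\,b\,R\,d$, so $(c,e)\,M\,(c,d)$. This shows that $\ol R\leq C\vee M$, and (C2) and (C1) yield
\begin{equation}\label{bound}
[\ol R,\ol S]\leq[C,\ol S]\vee[M,\ol S]\leq C .
\end{equation}
Finally $Eq[\pi_1]\wedge C=\Delta$, since $(a,b)\,C\,(a,d)$ forces $d=b$ by the uniqueness in (Z2).
\end{proof}

\begin{thm}[{\cite[Theorem 1]{DG}}]\label{main}
Let $\C$ be an exact Mal'tsev category with coequalizers. For a fibration $f\colon(X,R,S)\to(X',R',S')$ of $\TEq(\C)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $f$ is $\Gamma_\F$-central;
\item $f$ is $\Gamma_\F$-normal;
\item $[Eq[f],R\vee S]=\Delta_X$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $K=Eq[f]$.

$(3)\Rightarrow(2)$. By monotonicity, $K$, $R$, $S$ satisfy the hypotheses of Lemma \ref{key}. Lemma \ref{trivial} then shows that $\pi_1\colon(K,\ol R,\ol S)\to(X,R,S)$ is trivial, and that $f$ is monadic.

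$(2)\Rightarrow(1)$ is immediate from the definitions.

$(1)\Rightarrow(3)$. Suppose that the pullback $f'$ of $f$ along some fibration is trivial. Let $(P,R_P,S_P)$ be its domain and $u\colon P\to X$ the other projection, which is a fibration. Since $Eq[f']\leq S_P$, rule (C1) and Lemma \ref{trivial} give
\[
[Eq[f'],R_P]\leq Eq[f']\wedge[S_P,R_P]=\Delta .
\]
Now $u(R_P)=R$, and $u(Eq[f'])=K$ by (P), so $[K,R]=\Delta$ by (C3). In the same way $[K,S]=\Delta$, and (C2) gives (3).
\end{proof}

\begin{remark}
Lemma \ref{key} does not depend on the distributive law (C2). If $p$ is the quotient of $K$ by $C$, then $p(\ol R)\leq p(C\vee M)=p(M)$. Hence $p([\ol R,\ol S])\leq p([M,\ol S])=\Delta$ by (C3), which again gives \eqref{bound}.

Nor does the lemma assume that $K\leq R\wedge S$. It therefore applies to the arbitrary regular epimorphisms of $\TEq(\C)$ treated in \cite[Lemma 3]{DG}, and its hypotheses are weaker than \eqref{cc}: they hold for every $K$ when $R=\Delta$, for example. This extra room is what we use in the next section.
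\end{remark}

The two cases that motivated the theorem are recovered as in \cite{DG}.

\begin{example}[Abelian objects]
The fibrations over $(Y,\nabla_Y,\nabla_Y)$ are just the regular epimorphisms $f\colon X\to Y$, with $R=S=\nabla_X$, and on such triples $I$ is the abelianization. So $f$ is central relative to the abelian objects if and only if $[Eq[f],\nabla_X]=\Delta$.
\end{example}

\begin{example}[Reflexive graphs]
A reflexive graph $d,c\colon X_1\rightrightarrows B$ over a fixed object $B$ determines the triple $(X_1,Eq[d],Eq[c])$, and its reflection into groupoids is $X_1/[Eq[d],Eq[c]]$ \cite{P95}. Passing to triples turns extensions of graphs over $B$ into fibrations, preserves their pullbacks, and preserves and reflects triviality. It thus preserves centrality and reflects normality. By Theorem \ref{main}, an extension $f$ with domain $X_1$ is central relative to groupoids if and only if $[Eq[f],Eq[d]\vee Eq[c]]=\Delta$.
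\end{example}

\section{Double central extensions}

Let $\Ext$ be the category whose objects are the fibrations and whose arrows are the commutative squares. An arrow $(g,j)\colon f\to h$, displayed as
\begin{equation}\label{dext}
\begin{tikzcd}
\X \ar[r,"g"] \ar[d,"f"'] & \Z \ar[d,"h"] \\
\Y \ar[r,"j"'] & \W,
\end{tikzcd}
\end{equation}
is a \emph{double extension} if $g$, $j$ and $\langle f,g\rangle$ are fibrations. Equivalently, \eqref{dext} is a square of fibrations that is a regular pushout in $\C$. We write
\[
\X=(X,R,S),\qquad T=R\vee S,\qquad F=Eq[f],\qquad G=Eq[g].
\]

Double extensions are stable under pullback in $\Ext$, and these pullbacks are computed levelwise \cite{EGoV12,E14}. They are also monadic. Indeed, as in Lemma \ref{trivial}, forgetting the relations identifies the double extensions over $h$ with the regular pushouts of $\C$ over $h$. We may then quote the two-dimensional form of (D): in an exact Mal'tsev category, pulling back along a regular pushout $f\to h$ is a monadic functor from the regular pushouts over $h$ to those over $f$ \cite{E14}.

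Consider the functor $\Phi\colon\Ext\to\TEq(\C)$ given by $\Phi(f)=(X,F,T)$. Theorem \ref{main} says that $f$ is central if and only if $\Phi(f)$ lies in $\Conn(\C)$. It follows that the induced fibration
\[
I^1f\colon \X/[F,T]\to\Y
\]
is the reflection of $f$ into the central fibrations. It is central by (C3). Moreover, an arrow from $f$ to a central fibration gives an arrow from $\Phi(f)$ to an object of $\Conn(\C)$, and so factors uniquely through $X/[F,T]$.

\emph{Trivial}, \emph{central} and \emph{normal} double extensions are defined as in Section \ref{preliminaries}, with $I^1$ in place of $I$ and double extensions in place of fibrations. For a double extension \eqref{dext} we have $\Phi(h)=(Z,g(F),g(T))$, so the domain of $I^1h$ is $\Z/g([F,T])$ by (C3). By (P), the arrow $I^1(g,j)$ is again a double extension. In its naturality square, the units are identities on the codomains. Applying (P) to the square of domains, we find that
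\begin{equation}\label{dtrivial}
(g,j)\text{ is trivial}\quad\Longleftrightarrow\quad G\wedge[F,T]=\Delta .
\end{equation}

The next result is \cite[Corollary 1 and Proposition 3]{DG}. The case $R=S=\nabla_X$ is due to Janelidze for groups \cite{J91}, to Gran and Rossi for Mal'tsev varieties \cite{GR04}, and to Everaert and Van der Linden in general \cite{EV10}.

\begin{thm}\label{double}
For a double extension \eqref{dext}, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item it is central;
\item it is normal;
\item $[Eq[f],Eq[g]]=\Delta_X=[Eq[f]\wedge Eq[g],R\vee S]$.
\end{enumerate}
\end{thm}

\begin{proof}
$(3)\Rightarrow(2)$. Condition (3) is exactly the hypothesis of Lemma \ref{key} for the relations $G$, $F$, $T$. On the object $G$ we therefore have
\[
Eq[\pi_1]\wedge[\ol F,\ol R\vee\ol S]\leq Eq[\pi_1]\wedge[\ol F,\ol T]=\Delta .
\]
The kernel pair of $(g,j)$ in $\Ext$ is the fibration $Eq[g]\to Eq[j]$ induced by $f$, which $\Phi$ sends to $(G,\ol F,\ol R\vee\ol S)$. Its first projection is thus trivial by \eqref{dtrivial}.

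$(2)\Rightarrow(1)$ is immediate from the definitions.

$(1)\Rightarrow(3)$. Suppose that the pullback $(g',j')\colon f'\to h'$ of $(g,j)$ along a double extension $h'\to h$ is trivial. Let $(u,v)\colon f'\to f$ be the other projection, and let $F'$, $G'$, $T'$ be the relations attached to $(g',j')$. Since $G'\leq T'$, both $[F',G']$ and $[F'\wedge G',T']$ lie below $G'\wedge[F',T']$, which is $\Delta$ by \eqref{dtrivial}. By (C3), it remains to see that $u$ maps $F'$, $G'$, $T'$ and $F'\wedge G'$ onto $F$, $G$, $T$ and $F\wedge G$.

For $F'$ and $T'$ this holds because $(u,v)$ is a double extension. For $G'$ it follows from (P), as $g'$ is a pullback of $g$. Finally, $F'=u^{-1}(F)\wedge(g')^{-1}(Eq[h'])$, so that $F'\wedge G'=u^{-1}(F)\wedge G'$. Since images are stable under pullback,
\[
u(F'\wedge G')=u\bigl(u^{-1}(F)\wedge G'\bigr)=F\wedge u(G')=F\wedge G. \qedhere
\]
\end{proof}

\end{document}
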